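\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath}
\begin{document}
\title{Exact low-temperature scaling amplitudes of non-collinear quantum antiferromagnets in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chubukov, Senthil and Sachdev computed the scaling functions of two-dimensional non-collinear antiferromagnets in a $1/N$ expansion, to first order in the anisotropy of the stiffnesses and susceptibilities. We remove both approximations for static observables in the renormalized-classical region, and allow three independent stiffnesses $\rho_i$ and three spin-wave velocities. The correlation length is obtained with its exact prefactor. Its exponent is $1/T$ times the area of the ellipsoid with semi-axes $\sqrt{\rho_i}$. We also find the exact term linear in $T$ in the uniform susceptibility, and the exact dependence of the spin and chirality correlations on the stiffnesses.
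\end{abstract}
\maketitle

At low temperature $T$, a two-dimensional Heisenberg antiferromagnet with an ordered ground state is in the renormalized-classical (RC) region, where its long-distance properties are fixed by a few ground-state constants~\cite{CHN}. For collinear order this dependence is known precisely. Hasenfratz and Niedermayer found the correlation length $\xi$, numerical prefactor included, by matching the quantum magnet to the exactly solved classical $O(3)$ model~\cite{HN}. The crossover to the quantum-critical (QC) region has also been worked out~\cite{CSY}.

The theory of non-collinear order is less complete. The order parameter is a rotation, and even a coplanar magnet has two stiffnesses $\rho_\perp,\rho_\parallel$ and two susceptibilities $\chi_\perp,\chi_\parallel$~\cite{AM}. Chubukov, Senthil and Sachdev (CSS) expressed the observables as universal functions of $T/\rho_\perp$, $\Delta_1=\rho_\parallel/\rho_\perp-1$ and $\Delta_2=\chi_\parallel/\chi_\perp-1$. They evaluated these functions for $N$-component spinons, in a $1/N$ expansion and to linear order in $\Delta_{1,2}$~\cite{CSS,long}. Azaria {\em et al.} obtained the exponent of $\xi$ for all $\Delta_1$~\cite{ADM}. The two-loop $\xi$ of the classical coplanar model was later given as a quadrature with undetermined constants~\cite{ALM}, and a different large-$N$ extension was studied in Ref.~\cite{IIK}. There are also exact results on the classical field theory. Its mass gap is known from the Bethe ansatz when $\rho_\parallel<\rho_\perp$~\cite{BF}. With three unequal couplings, its one-loop flow has been solved by elliptic periods, one of which is linear in the logarithm of the scale~\cite{LW,KS}.

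In this paper we determine the static RC behavior at the physical value $N=2$ and to all orders in the anisotropy. The strategy is that of Ref.~\cite{HN}. The new steps are a matching calculation with unequal velocities, an explicit integration of the two-loop flow with three unequal stiffnesses, and the determination of the constant of integration. To our knowledge, the resulting amplitudes were previously known only at or near $\Delta_{1,2}=0$.

Our motivation is that the anisotropy, although irrelevant at the quantum critical point, need not be small in an ordered magnet. On the triangular lattice at large spin, $\Delta_1=1$. This lies outside both the linear approximation and the range of Ref.~\cite{BF}.

We set $\hbar=k_B=g\mu_B=1$. The order parameter is a matrix $U\in SU(2)$, whose first column is the spinon field. Define a triad by ${\bf n}_i\cdot\boldsymbol\sigma=U\sigma^iU^{-1}$, and currents by $U^{-1}\partial_\nu U=-\frac{\rm i}{2}\sum_i\Omega^i_\nu\sigma^i$. The action is
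\begin{equation}
{\cal S}=\frac12\int d^2x\int_0^{1/T}\!d\tau\sum_{i=1}^3
\Big[\chi_i(\Omega^i_\tau)^2+\rho_i\sum_{\alpha=1,2}(\Omega^i_\alpha)^2\Big],
\label{action}
\end{equation}
with velocities $c_i=(\rho_i/\chi_i)^{1/2}$. The CSS model is the coplanar case, in which axes 1 and 2 carry the label $\perp$ and axis 3 the label $\parallel$. Then ${\bf n}_{1,2}$ span the plane of the spins and ${\bf n}_3$ is the chirality. We use dimensional regularization, in which scaleless loops vanish. Thus $\rho_i,\chi_i$ are the true ground-state values, and $|\langle{\bf n}_i\rangle|=1$ at $T=0$. Throughout, $(i,j,k)$ is a cyclic permutation of $(1,2,3)$.

Like CSS, we assume that $Z_2$ vortices~\cite{KM} can be neglected. We use the standard methods of continuum field theory and two published results.

(a) For a two-dimensional action $\frac1{4\pi}\int g_{ab}\nabla\phi^a\cdot\nabla\phi^b$, the $\overline{\rm MS}$ flow is $\mu\,\partial_\mu g_{ab}=R_{ab}+\frac12R_{acde}R_b{}^{cde}+\ldots$~\cite{Friedan}.

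(b) The isotropic action $\frac{a}{4\pi}\int\sum_{i,\alpha}(\Omega^i_\alpha)^2$ is the $O(4)$ model. Its spectrum is one vector multiplet without bound states, and its $S$ matrix equals $-1$ at threshold~\cite{ZZ}. In terms of the $\overline{\rm MS}$ coupling $a(\mu)$, the mass is~\cite{HMN}
\begin{equation}
m=\sqrt{32/\pi e}\;\mu\,\sqrt{2a}\;e^{-2a}\,[1+O(1/a)].
\label{HMN}
\end{equation}

We first state the results for coplanar magnets. Let
\begin{equation}
r=\frac{\rho_\parallel}{\rho_\perp},\qquad
\kappa=\frac{c_\parallel^2}{c_\perp^2},\qquad
h=\frac{\arctan\sqrt{r-1}}{\sqrt{r-1}},\qquad
\theta=\frac{\ln\kappa}{\kappa-1},
\end{equation}
where $h={\rm artanh}\sqrt{1-r}/\sqrt{1-r}$ for $r<1$, and limits are understood at $r=1$ or $\kappa=1$. For any fixed $r,\kappa>0$, as $T\to0$,
\begin{gather}
\xi=\frac{\cal A}{\sqrt{\chi_\perp T}}\,
\exp\Big[\frac{2\pi(\rho_\perp+h\rho_\parallel)}{T}\Big],
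\label{xi}\\
{\cal A}=\frac{e}{16}\sqrt{\frac r2}\,
\exp\Big[-\frac r4(1+rh)+\frac{r(2-r-r^2h)}{8(1-r)}\,(1-\theta)\Big],
\label{amp}\\
\chi_u=\frac{2\chi_\perp+\chi_\parallel}{3}
+\frac{T}{12\pi c_\perp^2}\Big[(1-\Delta_2)^2+2(1+\Delta_2)\,\theta\Big].
\label{chiu}
\end{gather}
Here $\chi_u$ is the uniform susceptibility. At fixed $|{\bf x}|/\xi$, the equal-time correlations $C_i=\langle{\bf n}_i({\bf x})\cdot{\bf n}_i(0)\rangle$ obey
\begin{equation}
C_3=\Big(\frac{T^2}{16\pi^2\rho_\perp\rho_\parallel}\Big)^{2}{\cal C}(|{\bf x}|/\xi),
\qquad C_1=C_2=e^{1-1/r}\,C_3 .
\label{corr}
\end{equation}
The function ${\cal C}$ has no parameters. It is the corresponding correlator of the isotropic classical model, normalized by ${\cal C}(y)\simeq\ln^4(1/y)$ as $y\to0$. The relative corrections to (\ref{xi}) and (\ref{corr}) are $O(T/\rho)$, and the correction to (\ref{chiu}) is $O(T^2)$. We now derive each result for the general action (\ref{action}).

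{\em Correlation length.}
For positive couplings $a_i$, put
\begin{equation}
u_i=\frac1{a_i},\quad \bar u=\frac13\sum_iu_i,\quad \Sigma=\sum_ia_i,\quad V=a_1a_2a_3,\quad R=6\bar u-\frac{\Sigma^2}{2V}.
\end{equation}
Let $W=\sum_iu_iv_i^2$, and let $\langle\cdot\rangle_v$ be the average over unit vectors ${\bf v}$. Define
\begin{gather}
F=2\sqrt V\,\langle W^{1/2}\rangle_v,\qquad Y=\langle W^{-1/2}\rangle_v/\sqrt V,
\nonumber\\
X=\lim_{s_0\to\infty}\Big[\int_0^{s_0}F(u+s)\,ds-2\ln s_0\Big],
\label{defs}\\
G=X+\Sigma Y-\tfrac12\ln V-\tfrac12RF,
\nonumber
\end{gather}
where $u+s$ means that every $u_i$ is shifted by $s$. We shall show that
\begin{equation}
\xi=\frac{\sqrt\pi\,e^2}{16\,\mu}\;e^{F-G}\,[1+O(T/\rho)],
\label{main}
\end{equation}
with $\mu$ any scale of order $T/c_i$ and $a_i(\mu)$ given by (\ref{match}) below. The quantity $2\pi F$ is the area of the ellipsoid with semi-axes $\sqrt{a_i}$. Since $a_i\simeq2\pi\rho_i/T$, the limit of $T\ln\xi$ is the area of the ellipsoid with semi-axes $\sqrt{\rho_i}$. The derivation has four steps.

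(i) We first integrate out the modes with Matsubara frequency $\omega_n\neq0$. By symmetry, the two-gradient action of the static mode is $\frac1{4\pi}\int d^2x\sum_{i,\alpha}a_i(\Omega^i_\alpha)^2$. To find $a_i$, take a uniform twist about axis $i$,
\[
U=e^{-{\rm i}Qx_1\sigma^i/2}\,e^{-{\rm i}\boldsymbol\pi\cdot\boldsymbol\sigma/2}.
\]
Then $\boldsymbol\Omega=\bar{\boldsymbol\Omega}+D\boldsymbol\pi+\frac12D\boldsymbol\pi\times\boldsymbol\pi+\ldots$, where $\bar{\boldsymbol\Omega}$ is the background current and $D\boldsymbol\pi=\partial\boldsymbol\pi+\bar{\boldsymbol\Omega}\times\boldsymbol\pi$. The twist adds to the quadratic Lagrangian the terms
\begin{equation}
\tfrac12Q^2\big[(\rho_k-\rho_i)\pi_j^2+(\rho_j-\rho_i)\pi_k^2\big]
+Q(\rho_j+\rho_k-\rho_i)\,\pi_j\partial_1\pi_k .
\end{equation}
Let $P_j=\chi_j\omega_n^2+\rho_jq^2$. Expanding the Gaussian determinant to order $Q^2$ in $d=2-2\epsilon$ dimensions gives
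\begin{equation}
\delta\rho_i=T\sum_{n\neq0}\int\!\frac{d^dq}{(2\pi)^d}
\Big[\frac{\rho_k-\rho_i}{P_j}+\frac{\rho_j-\rho_i}{P_k}
-\frac{(\rho_j+\rho_k-\rho_i)^2\,q^2}{d\;P_jP_k}\Big].
\label{drho}
\end{equation}
With the $\overline{\rm MS}$ measure, $\int_q(q^2+M^2)^{-1}=(\mu/M)^{2\epsilon}/4\pi\epsilon$ to the order needed. The frequency sum gives $2\zeta(2\epsilon)=-1-2\epsilon\ln2\pi+O(\epsilon^2)$. Using partial fractions in the last term of (\ref{drho}), we obtain
\begin{gather}
T\sum_{n\ne0}\int_q\frac1{P_j}=-\frac{T}{2\pi\rho_j}\Big(\frac1{2\epsilon}+\ell_j\Big),\qquad
T\sum_{n\ne0}\int_q\frac{q^2}{d\,P_jP_k}=-\frac{T}{4\pi\rho_j\rho_k}\Big(\frac1{2\epsilon}+\ell_{jk}\Big),
\nonumber\\
\ell_j=\ln\frac{\mu c_j}{T},\qquad
\ell_{jk}=\frac12+\frac{c_k^2\ell_j-c_j^2\ell_k}{c_k^2-c_j^2}.
\end{gather}
The $\frac12$ in $\ell_{jk}$ comes from expanding $1/d$, and $\ell_{jk}\to\ell_j$ as $c_k\to c_j$. The poles are the counterterms of the static theory. Its renormalized couplings are therefore
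\begin{equation}
a_i(\mu)=\frac{2\pi\rho_i}{T}+\frac{\rho_i-\rho_k}{\rho_j}\ell_j+\frac{\rho_i-\rho_j}{\rho_k}\ell_k
+\frac{(\rho_j+\rho_k-\rho_i)^2}{2\rho_j\rho_k}\ell_{jk}+O(T/\rho).
\label{match}
\end{equation}
The error is the size of the next loop. Higher-gradient corrections to (\ref{action}) shift $a_i$ only at order $T^2$, and higher gradients in the static action are suppressed by powers of $c/T\xi$.

(ii) Next we write the flow of the static theory. Let $b_i=(a_j+a_k-a_i)/2$. The Ricci eigenvalues of the metric $\sum_ia_i(\Omega^i)^2$ are~\cite{Milnor}
\begin{equation}
R_i=\frac{2b_jb_k}{V}=2u_i+\frac{\Sigma\, a_i}{V}-\frac{\Sigma^2}{2V},
\label{Ric}
\end{equation}
and their sum is $R$. The sectional curvatures are $K_{ij}=(R_i+R_j-R_k)/2$, and the two-loop tensor in (a) has eigenvalues $K_{ij}^2+K_{ik}^2$. With $t=\ln\mu$,
\begin{equation}
\frac{d\ln a_i}{dt}=R_i+\Big(\frac12\sum_lR_l^2-R_jR_k\Big)+O(u^3).
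\label{flow}
\end{equation}
The coefficient of $\ln\mu$ in (\ref{match}) is $a_iR_i$, as it must be. For $a_1=a_2$, Eq.~(\ref{flow}) agrees with Ref.~\cite{ALM}. Introduce $L_n=\sum_iu_i^{n+1}\partial/\partial u_i$. By (\ref{Ric}), the derivative along the one-loop flow is
\begin{equation}
{\cal D}=\sum_ia_iR_i\frac{\partial}{\partial a_i}=-2L_1+\frac{\Sigma^2}{2V}L_0-\frac{\Sigma}{V}L_{-1}.
\label{D}
\end{equation}

(iii) We now show that $F-G$ grows at unit rate through two loops. Put $w_i=\langle v_i^2W^{-1/2}\rangle_v/\sqrt V$. The divergence theorem on the unit ball, applied to $v_iW^{-1/2}$ at fixed $i$, gives
\begin{equation}
\langle W^{-1/2}\rangle_v-u_i\langle v_i^2W^{-3/2}\rangle_v=2\sqrt V\,w_i .
\label{ibp}
\end{equation}
Differentiating the definitions and using (\ref{ibp}), we have
\begin{equation}
\frac{\partial F}{\partial u_i}=Vw_i-\frac{a_iF}{2},\qquad u_i\frac{\partial Y}{\partial u_i}=w_i .
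\label{grad}
\end{equation}
The $w_i$ obey three sum rules,
\begin{equation}
\sum_iw_i=Y,\qquad\sum_iu_iw_i=\frac F{2V},\qquad\sum_ia_iw_i=\frac{\Sigma Y-1}{2}.
\label{sums}
\end{equation}
The first two are immediate. For the third, multiply (\ref{ibp}) by $a_i$, sum over $i$, and use $\langle W^{-3/2}\rangle_v=\sqrt V$, which is the formula for the volume of the ellipsoid $W\le1$. Together with the identity $u_i^2=3\bar uu_i+(a_i-\Sigma)/V$, Eqs.~(\ref{grad}) and (\ref{sums}) give the first two rows of the table
\begin{equation}
\begin{array}{c|ccc}
 & L_{-1} & L_0 & L_1\\ \hline
F\; &\; VY-\Sigma F/2\; &\; -F\; &\; -(\Sigma Y+1)/2\\
Y\; & (\Sigma Y-1)/2 & Y & F/2V\\
X\; & -F & -2 & Y-3\bar u
\end{array}
\label{table}
\end{equation}
For the last row we act under the integral in (\ref{defs}). In the shifted variables, $L_{-1}$ is $\partial_s$, $L_0$ becomes $L_0-s\partial_s$, and $L_1$ becomes $L_1-2sL_0+s^2\partial_s$. By the first two rows, the three integrands are total derivatives:
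\[
\partial_sF,\qquad-\partial_s(sF),\qquad\partial_s(s^2F-Y-s).
\]
At large $s$, homogeneity and permutation symmetry give $F=2/(s+\bar u)+O(s^{-3})$ and $Y=s+\bar u+O(s^{-1})$. The boundary terms then yield the last row.

Inserting (\ref{table}) in (\ref{D}), we find
\begin{equation}
{\cal D}F=1,\qquad{\cal D}Y=\frac{\Sigma-2F}{2V},\qquad{\cal D}X=R-2Y-\Sigma\,{\cal D}Y .
\end{equation}
Thus $F$ plays the role of the linear period of Ref.~\cite{LW}. From (\ref{Ric}) we also have ${\cal D}\ln V=R$, ${\cal D}\Sigma=2-4b_1b_2b_3/V$ and ${\cal D}R=-\sum_iR_i^2$. Hence
\begin{equation}
{\cal D}G=\frac F2\sum_iR_i^2-\frac{4b_1b_2b_3}{V}\,Y .
\label{DG}
\end{equation}
We compare this with the contribution of the two-loop term of (\ref{flow}) to $dF/dt$. We have $R_jR_k=4b_1b_2b_3\,b_i/V^2$, while (\ref{grad}) and (\ref{sums}) give
\[
\sum_ia_i\frac{\partial F}{\partial a_i}=F,\qquad\sum_ib_ia_i\frac{\partial F}{\partial a_i}=VY .
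\]
The two-loop contribution is therefore exactly the right side of (\ref{DG}), and
\begin{equation}
\frac{d}{dt}(F-G)=1+E,\qquad E=O(u^2).
\label{inv}
\end{equation}

(iv) Equation (\ref{inv}) fixes the mass only up to a function of the flow invariants, an ambiguity noted in Ref.~\cite{ALM}. We show that this function tends to a constant as $T\to0$.

Order the couplings as $a_1\ge a_2\ge a_3$, and let $\delta=\ln(a_1/a_3)$. Then
\[
{\cal D}\delta=R_1-R_3=2b_2(a_1-a_3)/V,\qquad b_2>0 .
\]
So $\delta$ decreases toward long distances, and $u_i=O(1/F)$ uniformly along the flow. The ratio $F{\cal D}\delta/\delta$ is bounded below by a positive constant and equals $2+O(\delta)$. It follows that $\delta=O(F^2/F_0^2)$, where $F_0\sim\rho/T$ is the initial value of $F$. Higher loops add an integrable $O(F^{-2})$ term to $d\ln\delta/dt$ and do not alter this bound.

Now integrate (\ref{inv}) down to the scale $\mu_1$ at which $F$ equals a large, $T$-independent number $F_1$. The remainder $E$ is symmetric in the $a_i$, so it differs from its isotropic value at the same $F$ by $O(\delta^2/F^2)$. This difference integrates to $O(1/F_0)$. The integral of the isotropic part converges as $F_0\to\infty$, again with error $O(1/F_0)$. Thus $\mu_1$ equals the initial value of $\mu e^{G-F}$ times a function of $F_1$ alone, up to a relative error $O(1/F_0)$. At the scale $\mu_1$ the anisotropy is $O(F_0^{-2})$, so $m/\mu_1$ also takes its isotropic value. We conclude that
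\[
m=C\mu\,e^{G-F}\,[1+O(T/\rho)],
\]
with one constant $C$ for all anisotropies. For equal couplings $F=2a$ and $G=\frac12\ln a+\frac32$, so (\ref{HMN}) gives $C=8/(\sqrt\pi e^2)$.

The ${\bf n}_i$ are bilinear in the spinons, and by (b) their spectrum starts at $2m$. Since $S=-1$ at threshold, there is no threshold resonance, and the vanishing residual anisotropy cannot bind a pair. Hence $\xi=1/2m$, which is (\ref{main}).

For a coplanar magnet the averages are elementary:
\begin{equation}
F=a_\perp+ha_\parallel,\qquad Y=h/a_\perp,\qquad X=2\ln a_\perp+2-2h,
\end{equation}
with $h$ evaluated at $r=a_\parallel/a_\perp$. The form of $X$ follows from $L_{-1}h=(ha_\parallel-a_\perp)/2$ and the limit of large $s$. Since $R=(2-r/2)/a_\perp$,
\begin{equation}
G=\tfrac12\ln(a_\perp^2/a_\parallel)+1+\tfrac14r(1+rh).
\label{Gcop}
\end{equation}
At $\mu=T/c_\perp$, Eq.~(\ref{match}) reads $a_\parallel=2\pi\rho_\parallel/T$ and $a_\perp=2\pi\rho_\perp/T+r(1-\theta)/4$. Using $\partial F/\partial a_\perp=(2-r-r^2h)/[2(1-r)]$, we arrive at (\ref{xi}) and (\ref{amp}).

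The Bethe ansatz provides an independent check. For $r<1$ the short-distance flow has $a_\perp\to\infty$ and $a_\parallel\to p$. With $\Lambda=\lim\mu\,a_\perp^{1-p/2}e^{-a_\perp}$, Balog and Forg\'acs found~\cite{BF}
\begin{equation}
\frac m\Lambda=2^{3-p/2}\,e^{p/2-1}\,\frac{\Gamma(1+p/2)}{\pi p}.
\label{BF}
\end{equation}
In this limit $h\simeq\frac12\ln(4/r)$, and our result becomes $m/\Lambda=8\,(p/4)^{p/2}/(e\sqrt{\pi p})$. This is precisely the Stirling form of (\ref{BF}) at large $p$, that is, at low $T$. We fixed $C$ at $r=1$, so the agreement at $r\to0$ tests both $F$ and $G$.

{\em Static uniform susceptibility.}
A field ${\bf H}$ acts as an imaginary twist along $\tau$. The action is invariant under reversal of both $\tau$ and ${\bf H}$, so the static theory has no term linear in ${\bf H}$. The quadratic term is an energy density $-\frac12\sum_i(\chi_i+\delta\chi_i)({\bf H}\cdot{\bf n}_i)^2$. The shift $\delta\chi_i$ is given by (\ref{drho}), with $\rho\to\chi$ in the numerators and $q^2/d\to\omega_n^2$.

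Rotational symmetry is unbroken at $T>0$, so $\langle({\bf H}\cdot{\bf n}_i)^2\rangle=H^2/3$ and $\chi_u=\frac13\sum_i(\chi_i+\delta\chi_i)$. The first two terms of (\ref{drho}) cancel in this sum. The remaining momentum integral is finite and independent of $n$:
\[
\int\frac{d^2q}{(2\pi)^2}\frac{\omega_n^2}{P_jP_k}=\frac{1}{4\pi\chi_j\chi_k}\,\frac{\ln(c_j^2/c_k^2)}{c_j^2-c_k^2}.
\]
The frequency sum gives $2\zeta(0)=-1$, and therefore
\begin{equation}
\chi_u=\frac13\sum_i\chi_i+\frac{T}{12\pi}\sum_i\frac{(\chi_j+\chi_k-\chi_i)^2}{\chi_j\chi_k}\,
\frac{\ln(c_j^2/c_k^2)}{c_j^2-c_k^2}+O(T^2).
\label{chigen}
\end{equation}
The coplanar case is (\ref{chiu}). At $\Delta_{1,2}=0$ the slope is $1/4\pi c^2$, as in Ref.~\cite{CSS}. For $\chi_\parallel\to0$ at fixed velocities it is $1/3\pi c_\perp^2$, the known collinear value~\cite{HN,CSY}.

{\em Staggered susceptibility and static structure factor.}
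Removing a shell $dt$ of static modes multiplies ${\bf n}_i$ by $1-\frac12\langle\pi_j^2+\pi_k^2\rangle$, with $\langle\pi_j^2\rangle=u_j\,dt$. Between the scales $\mu$ and $\mu_1$, the correlator $C_i$ thus acquires the factor $\exp[-\int(u_j+u_k)\,dt]$. The modes with $\omega_n\ne0$ change its normalization only by $O(T/\rho)$. Higher loops add $O(u^2)$ terms to the integrand. By the argument of step (iv), these give a constant independent of the anisotropy, up to $O(T/\rho)$.

At $\mu_1$ the model is isotropic, and there $u_j+u_k=4/F$. Hence
\begin{equation}
C_i=Z_i\,{\cal C}(|{\bf x}|/\xi),\qquad
Z_i=F_0^{-4}\exp\Big[-\int_0^{F_0}\Big(u_j+u_k-\frac4F\Big)dF\Big],
\label{Z}
\end{equation}
where the convergent integral runs along the one-loop trajectory. In the isotropic model the correlator is $(F/F_0)^4$ for $|{\bf x}|\ll\xi$, with $F\simeq\ln(\xi/|{\bf x}|)$. This gives the normalization of ${\cal C}$ stated above.

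For a coplanar magnet, ${\cal D}\ln(a_\perp a_\parallel)=u_\perp$ and ${\cal D}(a_\perp/a_\parallel)=u_\parallel-u_\perp$. The integrand in (\ref{Z}) is then a total derivative. We find $Z_3=(4a_\perp a_\parallel)^{-2}$ and $Z_1=e^{1-1/r}Z_3$, which is (\ref{corr}).

With spins $N_0({\bf n}_1\cos{\bf K}\cdot{\bf x}+{\bf n}_2\sin{\bf K}\cdot{\bf x})$, the structure factor per spin component at wavevector ${\bf K}+{\bf q}$ is
\begin{equation}
S(q)=T\chi_s(q,0)=\frac{N_0^2}{6}\,e^{1-1/r}
\Big(\frac{T^2}{16\pi^2\rho_\perp\rho_\parallel}\Big)^{2}\xi^2\,\tilde{\cal C}(q\xi)
\end{equation}
at fixed $q\xi$, where $\tilde{\cal C}$ is the Fourier transform of ${\cal C}$. Its tail is $\tilde{\cal C}(z)\simeq8\pi z^{-2}\ln^3z$. At $r=1$ this confirms the $N=2$ form that CSS inferred from their $1/N$ results. The ratio $C_1/C_3$ does not involve ${\cal C}$, so a comparison of spin and chirality correlations measures $\rho_\parallel/\rho_\perp$ directly.

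{\em Crossover to the quantum-critical region.}
One exact statement holds for all $T/\rho$. Right multiplication of $U$ by suitable constant matrices permutes the three axes. The scaling functions for the spinon mass $m$, for $\chi_u$ and for $\sum_iC_i$ are therefore symmetric in the three pairs $(\rho_i,\chi_i)$. Expanded about the isotropic point, a symmetric function depends at first order only on the means $\bar\rho=\frac13\sum_i\rho_i$ and $\bar\chi=\frac13\sum_i\chi_i$. To first order in the anisotropy, these observables thus equal those of the $O(4)$ model with parameters $\bar\rho,\bar\chi$.

CSS found this rule for the correlation length at order $1/N$. For the spinon mass at $N=2$ it is exact, from the RC region through the QC region. The rule also requires the RC slope of $\chi_u$ to be $\bar\chi/4\pi\bar\rho+O(\Delta^2)$, which (\ref{chiu}) satisfies. Equation (4) of the preprint of Ref.~\cite{CSS}, evaluated at $N=2$, has an additional factor $1+\Delta_2/3$ in the slope. The symmetry excludes this factor.

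{\em Application to the triangular antiferromagnet.}
For spin $S\to\infty$, the nearest-neighbor model has $\rho_\parallel=2\rho_\perp$ and $\chi_\parallel=\chi_\perp$~\cite{AM}. Then $r=\kappa=2$, $h=\pi/4$ and $\theta=\ln2$, so that
\begin{equation}
{\cal A}=\frac{\sqrt e}{2^{4+\pi/4}}\approx0.0598,\qquad
\frac{d\chi_u}{dT}=\frac{1+2\ln2}{12\pi c_\perp^2},\qquad
\frac{C_1}{C_3}=\sqrt e .
\end{equation}
The isotropic formula with mean parameters gives instead ${\cal A}=\sqrt{e/2}/16\approx0.0729$. It also replaces the exponent $\pi(2+\pi)\rho_\perp/T$ by $16\pi\rho_\perp/3T$, so its error in $\xi$ grows without bound as $T\to0$. At finite $S$, including $S=1/2$, Eqs.~(\ref{xi})--(\ref{corr}) hold with the true ground-state constants. They are asymptotic and require $T\ll2\pi\rho_i$; we have not compared them with numerical data.

To conclude, we have found the RC correlation length, the linear term of the uniform susceptibility, and the amplitudes of the order-parameter correlations for every choice of the six constants in (\ref{action}). For coplanar magnets these give the low-temperature limits of the static CSS scaling functions, with no expansion in $1/N$ or in $\Delta_{1,2}$. All static two-point functions of the ${\bf n}_i$ reduce to the single function ${\cal C}$ of the classical $O(4)$ model, which we have not computed. The $O(T/\rho)$ correction to $\xi$, the real-frequency response, and the numerical amplitudes in the QC region lie beyond the present analysis.

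\end{document}
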